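# Continuous spectrum of exact solitons in the Sabra shell model of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-similar solitons of the Sabra model are usually sought as solutions of a nonlinear eigenvalue problem with isolated dynamical exponents $z$. L'vov found a continuous range of $z$ only for approximate solutions, the quasi-solitons. We prove that exact positive solitons, with a front of order $1/|t|$, exist for whole intervals of $z$. For the canonical parameters $\lambda=2$, $b=-1/2$ they exist for every $z\in(0,z_1)$, where $z_1>2/3$. An interval of exponents is present for all $\lambda>1$ and $-1<b<0$, and it exhausts $(0,1)$ as $b\to-1$. Each soliton yields an unforced finite-energy solution that blows up with the exact spectrum $|u_n|=k_n^{z-1}$. The proofs use no computer assistance.

## I. Introduction

Intense events in the turbulent cascade can be studied in shell models, which keep one complex velocity $u_n$ for each wave number $k_n=\lambda^n$. The inviscid Sabra model [2] reads

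$$
\dot u_n=i\big[k_{n+1}u_{n+2}u_{n+1}^*+b\,k_nu_{n+1}u_{n-1}^*+(1+b)k_{n-1}u_{n-1}u_{n-2}\big].\tag{1}
$$

Its strongest bursts are nearly self-similar. They cross shell $n$ in a time of order $k_n^{-z}$ and leave behind the Hölder exponent $h=1-z$. Kolmogorov scaling corresponds to $z=2/3$.

The determination of $z$ was posed as a nonlinear eigenvalue problem in Refs. [3,4]. L'vov [1] treated it variationally, with rational trial functions decaying like $1/|t|$. He concluded that exact solitons exist at discrete exponents, and that a continuous spectrum belongs to quasi-solitons, which solve the equation approximately and for a limited time.

Later numerical work gave $z_0\approx0.719$ for the sharp-front soliton of the canonical model [5,6]. Campolina, Simonnet and Thalabard [6] also found a Hopf bifurcation of the $1/|t|$ tail, limit cycles in truncated equations, and neural-network approximations of multi-pulse profiles with a continuous range of exponents. Their numerical results are the closest precedent for the family constructed here. A similar bifurcation picture is known for differential models [7].

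On the rigorous side, Kim [8] used interval arithmetic to construct one sharp-front soliton for the canonical parameters. He deduced stable blow-up, answering a question of Ref. [9]. To our knowledge, a continuum of exponents has not been established for any parameters.

This paper establishes such a continuum. Section II derives the equations and states the results. Section III treats general parameters. Section IV treats the canonical ones, where sharper estimates are needed. Section V passes to finite energy, and Sec. VI summarizes the results and their limits.

## II. Basic self-similar equations

### A. Parameters and self-similar form

Let $\lambda>1$, $-1<b<0$, $0<z<1$, and put

$$
\gamma=1+b,\quad \beta=-b,\quad \mu=\lambda^z,\quad q=1/\mu,\quad r=\lambda^{2-3z},\quad \rho=r\mu>1 .
$$

For $u_n=-iw_n/k_n$ with real $w_n$, Eq. (1) becomes

$$
\dot w_n=Q_n(w)\equiv\gamma\lambda^2w_{n-1}w_{n-2}+\beta w_{n-1}w_{n+1}-\lambda^{-2}w_{n+1}w_{n+2}.\tag{2}
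$$

Let $s$ be the time remaining before blow-up, and set $w_n=\mu^nF(\mu^ns)$. For any function of $s$ we write $F_j(s)=F(\mu^js)$. Then

$$
-F'=\gamma rF_{-1}F_{-2}+\beta F_{-1}F_1-r^{-1}F_1F_2 .\tag{3}
$$

This is the basic equation of Ref. [1] on its inertial interval of times. It is invariant under $F(s)\to kF(ks)$.

### B. Boundary conditions and main statements

A **soliton** is a $C^1$ solution of (3) on $[0,\infty)$ such that, for some $C$,

$$
\frac{1}{C(1+s)}\le F(s)\le\frac{C}{1+s}.\tag{4}
$$

By (3) it is smooth. For $z>2/3$ one has $F'(0)>0$, so $F$ has an interior peak, as required in Ref. [1].

**Theorem 1.** *For $\lambda=2$, $b=-1/2$ there is $z_1>2/3$ such that a soliton exists for every $z\in(0,z_1)$.*

For general parameters define

$$
\chi=\gamma\rho+\beta-\frac1\rho\ge1-\frac1\rho,\qquad
N=\frac{4\mu^3\ln\mu}{\chi^{3/2}},\qquad
\kappa=\frac{\gamma\rho+\beta}{\min(\gamma\rho,\chi)},\qquad
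\phi=\frac{1+\sqrt5}2 .
$$

**Theorem 2.** *(i) A soliton exists if $N(1+K\sqrt{\gamma\rho})^3<K-1$ for some $K>1$. For any $\lambda$ and $b$ this holds for all small $z$. It also holds whenever $1+b\le c_\lambda(1-z)^3$, with $c_\lambda>0$ depending only on $\lambda$.*

*(ii) A soliton exists if $\mu\sqrt\kappa<\phi$. None exists if $\mu>\phi\sqrt\kappa$.*

Since $\kappa=1+O(1/\rho)$ for large $\rho$, part (ii) is asymptotically sharp. For fixed $b$ and large $\lambda$, solitons exist when $\lambda^z<\phi-C\lambda^{-2}$, and do not exist when $\phi+C\lambda^{-2}<\lambda^z<\lambda/2$.

**Theorem 3.** *Suppose a soliton with exponent $z$ exists. Then Eq. (1) on the shells $n\ge1$, with $u_0=u_{-1}=0$, has a finite-energy solution on an interval $[0,t_*)$ such that*

$$
\frac{1}{C(t_*-t)}\le\sup_nk_n|u_n(t)|\le\frac{C}{t_*-t},\qquad
\lim_{t\to t_*}|u_n(t)|=k_n^{z-1}\quad(n\ge1).
$$

### C. Energy balance

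Put $P=F_{-1}FF_1$ and $A(s)=\int_s^\infty P$. Multiplying (3) by $F$ and integrating gives

$$
F^2=2\big(\gamma\rho A_{-1}+\beta A-A_1/\rho\big),\qquad -A'=P .\tag{5}
$$

Conversely, a positive solution of (5) solves (3). For any positive nonincreasing $A$, the first formula gives $F^2\ge2\chi A>0$. Thus the negative term in (3) does not obstruct positivity.

## III. Solitons for general parameters

### A. Fixed-point problem

Fix $M>0$. Given $Z\in L^\infty(0,\infty)$ with $0\le Z\le M/s$, set $A=\exp(-2\int_0^sZ)$ and define $F$ by the first formula in (5). The ratios $A_j/A$ are bounded above and below, so $P/2A\le C_M$. Hence

$$
Z\mapsto\min\{P/2A,\ M/s\}
$$

maps the convex set $\{0\le Z\le\min(C_M,M/s)\}$ into itself. This set is weak-* compact. The map is continuous on it, because weak-* convergence of $Z$ implies locally uniform convergence of $A$. The Schauder–Tychonoff theorem provides a fixed point.

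If $P/2A<M/s$ everywhere, then (5) holds. Moreover $P\asymp A^{3/2}$, so $(A^{-1/2})'\asymp1$, which gives (4).

Otherwise there is a first point $s_1$ where $P/2A=M/s$, and (5) holds on $[0,s_1]$. It therefore suffices to bound $sZ$ on $[0,s_1]$ independently of $M$.

### B. Small $z$, and $b$ close to $-1$

Let $f=\sqrt A$ and $g=\gamma\rho$. On $[0,s_1]$ we have $-f'=P/2f\ge\sqrt2\chi^{3/2}f_1^2$. Integration over $[qs/2,qs]$ gives

$$
f(qs/2)\ge\sqrt2\chi^{3/2}(qs/2)f(s)^2 .
$$

Consequently $V=\sup_{s\le s_1}sf$ obeys $V\le2\sqrt2\mu^2\chi^{-3/2}$.

Suppose $f_{-1}\le Kf$ on $[0,s]$, with $s\le s_1$. On this interval (5) gives

$$
-f'\le\sqrt2\,(1+gK^2)\,f_{-1}\,(\sqrt g\,f+f_1).\tag{6}
$$

For $\sigma\in[qs,s]$ we have $f(\sigma)\le Kf(s)$, $f_1(\sigma)\le f(s)$ and $f_{-1}(\sigma)\le\mu V/\sigma$. Integrating (6) over this interval,

$$
f(qs)/f(s)\le1+N(1+K\sqrt g)^3<K .
$$

The ratio equals 1 at $s=0$, so it stays below $K$ up to $s_1$. Then (6) bounds $sZ=-sf'/f$ independently of $M$.

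As $z\to0$ we have $N\to0$, and $K=2$ works. For the last assertion of (i), note that $N\le C_\lambda(1-z)^{-3/2}$. The choice $K=2+8N$ works as soon as $\gamma\lambda^2K^2\le1$. This proves Theorem 2(i).

### C. The golden-ratio threshold

The function $E=F^2/(2gA_{-1})$ takes values in $[\min(1,\chi/g),\,1+\beta/g]$. The ratio of these endpoints is $\kappa$. Wherever (5) holds,

$$
Z=X\sqrt{E_{-1}EE_1},\qquad X=\sqrt{2g^3A_{-2}A_{-1}/A},\qquad X'/X=Z-qZ_{-1}-q^2Z_{-2}.
$$

Let $\mu\sqrt\kappa<\phi$, so that $\theta=q/\sqrt\kappa+q^2/\kappa-1>0$. If $X$ is nonincreasing on $[0,s]$, then $Z_{-1}\ge Z/\sqrt\kappa$ and $Z_{-2}\ge Z/\kappa$ at $s$. Therefore $X'/X\le-\theta Z<0$. By continuity this inequality persists up to $s_1$. Integrating it gives $sZ\le\kappa^{3/2}/\theta$, as required.

If $\mu>\phi\sqrt\kappa$, apply the reversed argument to a putative soliton. It gives $X'/X\ge(1-q\sqrt\kappa-q^2\kappa)Z\ge\mathrm{const}\cdot X$. Then $X$ diverges at finite $s$, which is impossible. Theorem 2 is proved.

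## IV. Solitons for the canonical parameters

Now $\lambda=2$ and $\gamma=\beta=1/2$. In this section the letters $a,b,c,d,e$ denote amplitude ratios, not model coefficients. Equation (3) reads

$$
Y\equiv-\frac{F'}F=S-T,\qquad S=\frac{F_{-1}(rF_{-2}+F_1)}{2F},\qquad T=\frac{F_1F_2}{rF}.
$$

The mechanism of the proof is that the gain rate $S$ is almost nonincreasing in $s$. We impose this property in an auxiliary problem and then show that the constraint is never active.

### A. An inequality for the gain rate

Let $m=2^{2/3}$, $p=1/m$ and $\varepsilon=p+p^2-1=0.02681\ldots$. Note that $p^2=m/4$. Given $a,\dots,e$ and $\Sigma_{-2},\Sigma_{-1},\Sigma_1$, put

$$
\nu=a+c,\quad w=c\nu,\quad \Sigma_0=b\nu/2,\quad \Gamma=p\Sigma_{-1}+p^2\Sigma_{-2},\quad G=\Gamma/\Sigma_0-1,
$$

$$
J=\frac ac(\Sigma_0-\Gamma)+\Sigma_0-p\Sigma_{-1}+\nu\Big(\frac pb-d\Big)+\frac{p^2b}{c}-m\Sigma_1+\frac{mde}{c}.\tag{7}
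$$

**Lemma.** *Let $a\ge b\ge1\ge c\ge d\ge e\ge0$ and $d>0$. Assume*

$$
\Sigma_{-2}\ge\Sigma_{-1}\ge\max\Big\{\Sigma_0,\frac{a(a+1)}{2b}\Big\},\qquad
\Sigma_1\ge\max\Big\{\frac{b+d}{2c},\frac{c(1+e)}{2d}\Big\}.\tag{8}
$$

*If $ac>5/3$, assume also*

$$
G\big[(1-c)\nu+(2-w)_+\big]\ge w-1-c-c(2c-1)_+\ln a .\tag{9}
$$

*Then $J\le0$, with equality only if $a=b=c=d=\Sigma_{-1}=\Sigma_{-2}=1$.*

The proof is given in Sec. IV D.

### B. Auxiliary problem

Fix $z_*\in(0,2/3]$. Take sequences $z\to z_*$ and $\eta\downarrow0$ with $z\le2/3+\eta^3$. We shall show that a soliton exists for all but finitely many terms.

This implies Theorem 1. Constant sequences $z=z_*$ cover $(0,2/3]$. A sequence $z\downarrow2/3$ without solitons is excluded by the choice $\eta=(z-2/3)^{1/3}$.

Below, $o(1)$ refers to this limit, and constants may depend on $z_*$. Note that $r\ge1-O(\eta^3)$ and, eventually, $q+q^2>1.02$.

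Choose constants $M\gg W\ge3$. Consider the set

$$
-\min(\eta^2/s,1)\le Y\le\min(M/s,K).
$$

For $Y$ in it, form $F=\exp(-\int_0^sY)$, then $S$ and $T$, and then

$$
\hat S(s)=\sup_{\sigma\ge s}\,(s/\sigma)^\eta\min\{S(\sigma),M/\sigma\},\qquad
\psi=-\min(\eta^2/s,1)+\frac2s\min\{(sF-W)_+,1\}.
$$

We have $S\le C_MF$ and $F\le\exp s$. Hence $Y\mapsto\max\{\hat S-T,\psi\}$ preserves the set for a suitable $K=K(M)$. It is weak-* continuous as in Sec. III A, since the range $\sigma\ge R$ contributes at most $M/R$ to the supremum.

Take a fixed point. It is continuous on $(0,\infty)$, and it has the following properties:

- $s^{-\eta^2}F$ and $s^{-\eta}\hat S$ are nonincreasing.
- $sF\le W+1$, because $sY\ge1$ above that level. In particular $F\le W+1$.
- $T_j\le CF$ for $-2\le j\le1$, and $S\ge F_{-2}/C$.

Differentiation gives

$$
S'=S(Y-qY_{-1})-\frac{rF_{-1}F_{-2}}{2F}\,q^2Y_{-2}-\frac{F_{-1}F_1}{2F}\,\mu Y_1 .\tag{10}
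$$

Insert $Y_j\ge\hat S_j-T_j$. At any point where $\hat S=S$ and $Y\le S$ we obtain

$$
S'/S^2\le1-(q+q^2)\mu^{-2\eta}+CF/F_{-2}.\tag{11}
$$

### C. Removal of the constraints

**Step 1: $S<M/s$.** At a first point where $S=M/s$, we would have $\hat S=S$, $Y\le S$ and $S'/S^2\ge-1/M$. On $[q^2s,s]$ we have $Y\ge(M/2-CW)/s$, so $F/F_{-2}$ is exponentially small in $M$. This contradicts (11) for $M\gg W$. Hence $\hat S\ge S$ and $Y\ge S-T$.

**Step 2: $sF<W$.** The energy balance now holds as an inequality. Since $\chi>0$, it implies

$$
F(s)^2\ge\rho\int_{qs}^{\mu s}P+\int_s^{\mu s}P .\tag{12}
$$

On $[qs,s]$ we have $P\ge F(\mu s)^3/2$. Thus $(\sup sF)^3\le C(\sup sF)^2$, with $C$ independent of $W$ and $M$. Choosing $W>C$ switches off the second term of $\psi$.

We record one more consequence of (12). If $z_*=2/3$ and $F(\sigma)/F(s)\to1$ uniformly on $[q^2s,\mu^2s]$, then eventually

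$$
sF(s)\le\frac{1}{m^2+m-2}+o(1)<\frac1{2.1}.\tag{13}
$$

**Step 3: $Y=\hat S-T$.** Otherwise $S-T<-\min(\eta^2/s,1)$ at some $s$. However,

$$
\frac ST=\frac12\Big(r^2\frac{F_{-1}F_{-2}}{F_1F_2}+r\frac{F_{-1}}{F_2}\Big)\ge1-\big(\tfrac92\ln\mu+o(1)\big)\eta^2 .
$$

The inequality $S<T$ forces $r\to1$, $F_{-1}/F_2\to1$ and $F_{-2}/F_1\to1$. So (13) applies and $T=F(1+o(1))$. Since $F$ is bounded, the minimum must be $\eta^2/s$. It follows that $sF\ge1/(3\ln2)-o(1)$. This contradicts (13), because $3\ln2<2.08$.

**Step 4: $\hat S=S$.** If $\hat S>S$ somewhere, the supremum is attained at a later point $s$. There

$$
\hat S=S,\qquad S'=\eta S/s>0 .
$$

Put $\varrho=r^{1/3}=m/\mu$ and define, at this point,

$$
(a,b,c,d,e)=\frac1F\big(\varrho^2F_{-2},\ \varrho F_{-1},\ \varrho^{-1}F_1,\ \varrho^{-2}F_2,\ \varrho^{-3}F_3\big),\qquad \Sigma_j=\varrho^{-j}\hat S_j/F .
$$

Substitution of $Y_j=\hat S_j-T_j$ in (10) gives exactly

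$$
J=\frac{2S'}{bcF^2}=\frac{2\eta\,\Sigma_0}{bc\,sF}>0 .\tag{14}
$$

The ordering of $a,\dots,e$ holds up to factors $1+O(\eta^2)$. Conditions (8) hold up to factors $1+O(\eta)$. They follow from the monotonicity properties above and from $\hat S_j\ge S_j$ for $j=-1,1,2$.

By (11), $a$ is bounded, and hence so are $b$ and $\Sigma_0$. Since $\Sigma_1\le(1+o(1))\Sigma_0$, conditions (8) bound $c$ and $d$ from below. Then $J>0$ bounds $\Sigma_{-1}$ and $\Sigma_{-2}$. Pass to a convergent subsequence. The limit has $J\ge0$, $a\ge\varrho^2\ge1$ and $G\ge\varrho-1$.

To verify (9), rescale so that $F(s)=1$ and consider $\Pi=F_{-1}F_{-2}$ on $[s,\mu s]$. This interval has bounded length by Step 2. Put $k=c(2c-1)_+$. Up to errors that vanish in the limit,

$$
-\Pi'/\Pi\le\Gamma,\qquad -F'\ge\tfrac12r\Pi+F_1\big(\tfrac12F_{-1}-F_2/r\big)\ge\tfrac12(r\Pi-k)\ge0 .
$$

Hence $-2\Gamma F'\ge-(r-k/\Pi)\Pi'$. Integration yields

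$$
2\Gamma(1-\varrho c)\ge b(a-\varrho^2)-k\ln a .
$$

Equivalently,

$$
2\Gamma(1-c)\ge b(a-1)-k\ln a+(\varrho-1)\big[2c\Gamma-b(\varrho+1)\big].
$$

For $w\ge1$ the bracket is at least $b(w-2)$, since $2c\Gamma\ge\varrho bw$. Dividing by $b$ and using $\varrho-1\le G$ gives (9).

The Lemma now forces the limit to be its equality case. In particular $\varrho=1$, and (13) applies. By (14), $J\ge(4.2-o(1))\eta$.

On the other hand, multiply $\Sigma_{-1},\Sigma_{-2},\Sigma_1$ by $\mu^\eta,\mu^{2\eta},\mu^\eta$ respectively. The resulting data lie within $O(\eta^2)$ of data satisfying the hypotheses of the Lemma, with $ac<5/3$. Therefore (7) gives

$$
J\le\big[(2p+2p^2+m)\ln m+o(1)\big]\eta<1.7\,\eta ,
$$

a contradiction.

Thus $Y=S-T$, and $F$ solves (3). Step 2 and the boundedness of $F$ give the upper bound in (4). The ratios $F_j/F$ are bounded, so $(1/F)'=Y/F\le C$. This gives the lower bound and proves Theorem 1.

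### D. Proof of the Lemma

We may take equality in the condition on $\Sigma_1$. Put $x=c/b$, $u=d/c$ and $\omega=w+m/2$, so that $x\le c$ and $0\le e\le cu$. Then

$$
J=-\frac ac\Sigma_0G+\Sigma_0-p\Sigma_{-1}+\frac{p\nu}b-\frac{p^2}x-R,\tag{15}
$$

$$
R=\omega u-mue+\frac{m}{2u}\zeta_+,\qquad \zeta=1+e-\frac ux-u^2 .
$$

**1. A lower bound for $R$.** Let $H(u)=\omega u-mcu^2$, and let $u_0>0$ solve $u_0^2+u_0/x=1$. Then $0.618x\le u_0\le1/\phi$. We claim that if $wx\le2.2$, then

$$
R\ge\min\{H(1),\ H(x),\ \omega u_0,\ 7/4\}.\tag{16}
$$

Here $w$ is treated as a free parameter. There are four cases.

- If $u\ge x$, use $R\ge H(u)$ and concavity.
- If $u\le u_0$, then $R\ge wu+m/2u-m/2x$. When $2wu_0^2\le m$, this is smallest at $u_0$, where it equals $\omega u_0$. Otherwise it is at least $\frac m2(u_0+1/u_0)>7/4$.
- Let $u_0\le u\le x$, with $\zeta\le0$ or $2u^2\le1$. Then $R\ge\omega u-mu(u^2+u/x-1)$. This function is concave, and its endpoint values are $\omega u_0$ and $\omega x-mx^3\ge H(x)$.
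- In the remaining case $\zeta>0$ and $2u^2>1$, so $e>u^2+u/x-1$. This gives $\partial_uR\le w-\sqrt2\,m/x<0$. Increase $u$ until one of the previous cases applies.

**2. The region $ac=5/3+j$, $j>0$.** Since $R$ increases with $w$, we may apply (16) with $\min(w,2)$ in place of $w$. This gives $R\ge1.2x$.

By (8), $\Gamma\ge\Sigma_{-1}\ge a\Sigma_0/b^2$, so $1/b\le(1+G)b/a$. Hence

$$
cJ/b\le-\tfrac12a\nu G+0.1851w-0.3968+c(1+G)(0.63-0.57c/a).
$$

Suppose $J\ge0$. Using $1/ac\ge0.6-0.36j$, we obtain

$$
\tfrac12a^2G\le-0.0883+0.63c+0.1851c^2-0.342c^3+0.4j\le0.39+0.4j .
$$

Also $(2-w)_+\le0.4(1-c)$ and $1/a\le0.6c$. The left side of (9) is therefore at most $0.862\,c(1-c)+0.23j$.

For $c\le1/2$ the right side of (9) exceeds $0.41+j$, a contradiction. For $c\ge1/2$, use $\ln a\le a/2-0.306$. The right side is then at least $1.5-2.973c+1.612c^2+j/2$. This is again a contradiction, because $1.5-3.835c+2.474c^2$ has negative discriminant. So $J<0$.

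**3. Reduction for $ac\le5/3$.** Put $y=a+(1-c)/2$. Since $a(a+1)\ge\nu y$, we have $\Sigma_{-1}\ge\nu y/2b$.

If $b^2<y$, increase $b$ to $\sqrt y$, keeping $\Sigma_{-1}$ and $\Sigma_{-2}$ fixed. The inequality $\Sigma_{-1}\ge\Sigma_0$ survives. Also $J$ increases, since

$$
c\,\partial_bJ\ge\nu(\nu/2-pc)-p^2\ge\tfrac12-p^2>0 .
$$

We may thus assume that either $b^2=y$ or $y<b^2\le a^2$. As $G\ge\varepsilon$, Eq. (15) gives

$$
bJ\le p\nu-Db^2-bR,\qquad cD=p^2+\tfrac12\varepsilon a\nu-\tfrac12(1-p)w .\tag{17}
$$

Here $w\le8/3$ and $a\nu\ge w(w-1)$. So $cD>-0.04$ always, and $D>0$ for $w\le2.375$. Consequently

$$
D<0\quad\Longrightarrow\quad c>0.84,\quad a<2,\quad -D<0.048 .\tag{18}
$$

Since $b^2\ge a$, we have $wx\le c^2\sqrt a+c^3/\sqrt a<2.1$, so (16) applies. Define

$$
\Theta=x\big[\omega-\tfrac m2(c^2+x^2)\big].
$$

Three of the four terms in (16) are at least $\Theta$:

- Clearly $H(x)\ge\Theta$.
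- We have $\Theta\le c^2\sqrt a+x(1-\frac m2x^2)<1.3+0.44<7/4$.
- Note that $x-u_0=xu_0^2$ and $u_0^{-2}\ge1.6+x^{-2}$. So $\omega u_0\ge\Theta$ follows from $ac\le\frac m2b^2+0.26c^2+1.26x^2$. For $b^2\ge2.2$ this is immediate. For $b^2\le2.2$, use $ac-\frac m2b^2\le2.2(c-\frac m2)_+\le0.8c^2$.

Thus $R\ge\min\{\Theta,H(1)\}$.

For use below, at $a=1$ and $c=1-t$ one has $D\ge D_0+0.595t+0.41t^2$, where $D_0=0.0536\ldots$ is the exact value at $t=0$. Hence

$$
Dy\ge D_0+0.62t+0.70t^2 .\tag{19}
$$

**4. The case $H(1)\ge\Theta$.** Insert $R\ge\Theta$ in (17). The result is largest at $b^2=y$. This is clear if $D\ge0$. If $D<0$, it follows from (18), which gives $-D<mc^3/(2b^2y)$. Therefore

$$
bJ\le\Phi(a,c)\equiv(p-c^2)\nu-Dy-\tfrac m2c+\tfrac m2c^3(1+1/y).
$$

For $c\ge0.64$, $\Phi$ is convex in $a$, since

$$
\Phi_{aa}\ge1-p-\varepsilon-\varepsilon(y+2a)/c>0 .
$$

For $c\le0.64$, it increases with $c$. Indeed, $D\ge0$ there, and

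$$
\Phi_c\ge-0.164-0.62c^2-2ac+\frac{2.38c^2}{y}+y\Big(0.185+\frac{0.3968+0.0134a^2}{c^2}\Big).
$$

Use $2.38c^2/y+0.15y/c^2\ge1.19$ and $y\ge a$. This gives $\Phi_c\ge0.77-0.493a+0.0327a^3>0$.

It remains to examine the boundaries $a=1$ and $ac=5/3$. On $a=1$, Eq. (19) and $1/y\le1$ give

$$
\Phi\le D_0+0.402t+0.763t^2-Dy\le-0.15t .
$$

On $ac=5/3$, expand and use $1/y\le0.6c$. This gives $\Phi\le\Phi_1+\Phi_2$, where

$$
\Phi_1=\frac{0.995}c-\frac{0.166}{c^2}-\frac{0.018}{c^3}-\frac{0.062}{c^4},
$$

$$
\Phi_2=0.364-1.737c-0.092c^2-0.206c^3+0.477c^4 .
$$

The function $\Phi_1$ is concave on $(0,1]$, so it lies below its tangents.

- For $c\le3/4$, the tangent at $5/8$ gives $\Phi_1\le-0.417+1.768c$. Also $\Phi_2\le0.377-1.737c$. The sum is negative.
- For $c\ge3/4$, the tangent at 1 gives $\Phi_1\le1.11-0.361c$, and $\Phi_2$ is convex. The resulting bound is below $-0.08$ at both endpoints.

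So $\Phi<0$ except at $a=c=1$, where $\Phi=0$.

**5. The case $H(1)<\Theta$.** Then $H(1)<H(x)$, so $x<1$ and $\omega<mc(1+x)\le mc(1+c)$. It follows that $c>0.76$, $a<1.39$ and $H(1)>0.92$.

By (18), the bound (17) with $R\ge H(1)$ decreases in $b$. Thus

$$
bJ\le\Psi(a,c)\equiv p\nu-Dy-\sqrt y\,H(1).
$$

Here $y\le1.51$ and $-D_a\le0.145$, so

$$
\Psi_a\le0.63+0.048+0.22-0.76-0.37<0 .
$$

At $a=1$ we have $t<0.24$ and $\sqrt y\ge1+0.24t$. Also $H(1)=2p-D_0-(3-m)t+t^2$. With (19) this gives $\Psi\le-0.12t$.

**6. Equality.** We have shown that $J\le0$, and that equality requires $a=b=c=1$. In that case the argument of part 1 gives $R>H(1)=2p-D_0$ for $u<1$, so $d=1$. Finally, $J$ strictly decreases with $\Sigma_{-1}$ and $\Sigma_{-2}$, so both equal 1. ∎

## V. Blow-up with finite energy

We prove Theorem 3 by the standard method of correcting a high-order approximate solution, working backwards from the singular time. Normalize $F(0)=1$ and let $w_n^*(s)=\mu^nF(\mu^ns)$. By (4),

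$$
w^*_n\asymp(s+\mu^{-n})^{-1}.
$$

We seek a solution of $dw_n/ds=-Q_n(w)$ for $n\ge1$, with $w_0=w_{-1}=0$ and $w_n(0)=\mu^n$.

These equations determine a formal Taylor series at $s=0$. Interactions reach only two shells, so its coefficient of order $k$ agrees with that of $w_n^*$ whenever $n>2k$.

Fix an integer $K$. Add to each $w_n^*$ the polynomial of degree at most $K$ that corrects its Taylor coefficients through order $K$. Only the first $2K$ shells change. The resulting sequence $\tilde w$ satisfies $\|\tilde w-w^*\|_\infty=O(s)$. Its residual $\mathcal R=d\tilde w/ds+Q(\tilde w)$ occupies finitely many shells and is $O(s^K)$.

The correction $v=w-\tilde w$ must solve

$$
v(s)=-\int_0^s\big[Q(\tilde w+v)-Q(\tilde w)+\mathcal R\big]\,d\sigma .\tag{20}
$$

For small $\sigma$ and $\|v\|_\infty\le1$, the integrand is Lipschitz in $v\in\ell^\infty$ with constant $C_1/\sigma$. The constant $C_1$ does not depend on $K$.

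Take $K>2C_1$ and use the norm $\sup_{s\le t_*}s^{-K}\|v(s)\|_\infty$. The right side of (20) has Lipschitz constant $C_1/K<1/2$, and the residual contributes $O(t_*)$. For small $t_*$ it is therefore a contraction of the unit ball.

Hence there is an exact solution with $\|w-w^*\|_\infty=O(s)$. The velocities $u_n(t)=-iw_n(t_*-t)/k_n$ have all the stated properties. ∎

## VI. Conclusion

- The exact solitons of the Sabra model have a continuous spectrum for all $\lambda>1$ and $-1<b<0$. Approximate solutions are not needed to obtain one.

- For the canonical model, every Hölder exponent $h\in(1-z_1,1)$ is produced by an unforced finite-energy blow-up. This includes the Kolmogorov value $1/3$ and an interval of more singular exponents. As $b\to-1$, the spectrum covers any compact part of the physical range $2/3<z<1$.

- The initial data of Theorem 3 have $k_nu_n$ bounded. This is the well-posedness class in which Ref. [8] proves stability of a single blow-up. The exponent is therefore not universal in this class. Our data are not smooth, since $k_nu_n$ does not tend to zero, and they do not contradict universality for smooth data.

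- Several questions remain open. The bound $z_1>2/3$ is not explicit, and we have not shown that the canonical spectrum extends to $z_0\approx0.719$. The function $sF(s)$ is bounded above and below but need not converge; Ref. [6] suggests log-periodic modulation. We have not treated stability, continuation past blow-up, or the statistical weight of these solutions in the asymptotic multiscaling conjectured in Ref. [1].
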